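\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{open}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}

\title{On complete caps, covering codes and a nonlinear analogue of \lowercase{h}-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of magnitude of the smallest complete caps in all sufficiently large dimensions. For each $N\geq 63$ and every prime power $q$, the space $\PG(N,q)$ contains a complete cap with $O_N(q^{(N-1)/2})$ points, which meets the counting bound up to a constant. We also prove that, for every covering radius $R$ and every codimension $r\geq (R+1)(2R-1)$, there are $q$-ary linear covering codes whose density is bounded in terms of $R$ alone. Both constructions involve a covering property shared by maximum $h$-designs, such as pairs of disjoint maximum scattered linear sets, but neither requires a subfield.
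\end{abstract}

\section{Introduction}

Covering problems for linear codes have long been studied through point sets in projective spaces. The columns of a parity check matrix of a code with covering radius $R$ form a {\it saturating set}. When the covering radius is two and the minimum distance is four, they form a {\it complete cap}: a set with no three collinear points whose secants cover the whole space. In both cases a count gives a lower bound on the size, and the basic question is whether this bound has the right order of magnitude.

For caps the question goes back to Segre \cite{Segre}. The size $t_2(N,q)$ of the smallest complete cap of $\PG(N,q)$ exceeds $\sqrt2\,q^{(N-1)/2}$. Complete caps of this order are known for $q$ even and $N$ odd \cite{PS}, for $q$ an even square and $N\geq4$ even \cite{BGMP}, and for $N\equiv1\pmod 4$ \cite{CCMP}. To our knowledge, the best bound valid in general is $O(q^{(N-1)/2}\log^{300}q)$, obtained in \cite{BFMP} by the method of Kim and Vu \cite{KV}. A bound with the smaller factor $\sqrt{(N+1)\ln q}$ was derived in \cite{DFMP} from an unproved probabilistic hypothesis.

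The situation for covering codes is similar. The least length $\ell_q(r,R)$ of a $q$-ary linear code of codimension $r$ and covering radius at most $R$ is at least a constant times $q^{(r-R)/R}$. This order is attained when $R$ divides $r$, when $q$ is an $R$-th power, and in related cases that rely on a subfield; see \cite{DGMP,Denaux}. Attaining it for all $q$ and all residues of $r$ modulo $R$ is an open problem from \cite{DGMP}. For arbitrary $q$ and $R\nmid r$, the bounds known to us contain a logarithmic factor; see for instance \cite{DMP}.

In this paper we answer both questions in all sufficiently large dimensions. We prove that, for every prime power $q$,
\[
t_2(N,q)\leq C_N\,q^{(N-1)/2}\quad\text{if }N\geq63,\qquad\quad
\ell_q(r,R)\leq c_R\,q^{(r-R)/R}\quad\text{if }r\geq(R+1)(2R-1).
\]
Small dimensions, including the plane, remain open.

Our constructions are related to the work of Santonastaso and Sheekey \cite{SS} on {\it maximum $h$-designs}, the geometric counterparts of MSRD codes. They construct pairwise disjoint {\it maximum scattered linear sets} as copies of a single graph twisted by different scalars. Disjointness means that two such subspaces stay complementary however they are rescaled, and this is the property needed to cover a space by secants. Our pairs of caps share this property and also involve twisted copies, but of graphs of quadratic forms, which are caps over every field.

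A bounded number of these copies leaves a positive proportion of the space uncovered, and this is where a logarithm would normally appear. We avoid it by arranging that each failure can be recognised from a few coordinates, and then repairing it at a much lower cost in different coordinates. This is adapted from the recursion used for nonlinear covering codes by Cooper, Ellis and Kahng \cite{CEK} and by Krivelevich, Sudakov and Vu \cite{KSV}. Placing caps in two hyperplanes and taking products of caps are classical devices; see \cite{PS,Giulietti,BGMP}.

\subsection{Notation}

We write $[i]=\{1,\ldots,i\}$ and regard $\Fq^d$ as the affine part of $\PG(d,q)$. The \textbf{density} of a subset of a finite set is the proportion of elements that it contains. Constants implied by $O(\cdot)$ depend only on the dimension and on $R$. In all lemmas and propositions from Section 2.2 on, $q$ is large in terms of these parameters; the finitely many remaining values of $q$ only affect the constants. We put $J=\lceil(\ln q)^2\rceil$.

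\subsection{Layout of paper}

Section 2 introduces covering systems, relates them to $h$-designs, and collects some facts on quadrics. Section 3 contains the result on covering codes, where the repair argument takes its simplest form. In Section 4 we construct small covering systems consisting of two caps. In Section 5 we complete these caps and obtain the bound on $t_2(N,q)$.

\section{Covering systems, $h$-designs and caps}

\subsection{From $h$-designs to covering systems}

\begin{definition}
An ordered set $(X_1,\ldots,X_R)$ of subsets of $\Fq^n$ is a \textbf{covering system} if
$\lambda_1X_1+\cdots+\lambda_RX_R=\Fq^n$ for all $\lambda_1,\ldots,\lambda_R\in\Fq^*$.
\end{definition}

The largest member of a covering system has at least $q^{n/R}$ elements. Systems attaining this bound arise as follows. Let $q=q_0^m$. An ordered set $(\U_1,\ldots,\U_t)$ of $\F_{q_0}$-subspaces spanning $\Fq^n$ is an \textbf{$h$-design} if $\sum_i\dim_{\F_{q_0}}(\U_i\cap W)\leq h$ for every $h$-dimensional $\Fq$-subspace $W$. It is then an $i$-design for each $i\leq h$. It is \textbf{maximum} if $m\geq h+1$ and every $\U_i$ has dimension $mn/(h+1)$; see \cite[Section 3]{SS}.

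\begin{proposition}\label{prop:design}
A maximum $h$-design $(\U_1,\ldots,\U_{h+1})$ is a covering system. If $q_0=2$, its members are caps.
\end{proposition}

\begin{proof}
Suppose that $\sum\lambda_iu_i=0$ with $u_i\in\U_i$ and exactly $j\geq1$ nonzero terms. Then $j\geq2$, and a subspace of dimension $j-1$ meets $j$ of the $\U_i$ nontrivially. This is impossible in a $(j-1)$-design. So the sum of the $\lambda_i\U_i$ is direct, and it has dimension $mn$. Finally, an affine line meets $\U_i$ in at most $q_0$ points.
\end{proof}

In \cite[Section 4]{SS}, maximum $1$-designs with $q_0-1$ members are constructed whenever $m,n\geq2$ and $mn$ is even. For $n=2$ the members are the twisted copies $\{(x,\rho x^{q_0}):x\in\Fq\}$, with scalars $\rho$ of distinct norms. Such examples need a subfield, and they are not caps if $q_0>2$. The pairs of caps constructed below share their covering property.

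A cap \textbf{covers} its own points and the points of its secants. A cap in $\Fq^d$ is \textbf{complete} if it covers $\Fq^d$, and \textbf{full} if it covers $\PG(d,q)$. Counting points on secants shows that a complete cap in $\Fq^d$ has at least $q^{(d-1)/2}$ points.

\begin{lemma}\label{lem:double}
Let $(X,Y)$ be a covering system of full caps in $\Fq^n$. Then
\[
\cK=\{(1:0:x):x\in X\}\cup\{(0:1:y):y\in Y\}
\]
is a complete cap of $\PG(n+1,q)$, and it is projectively equivalent to a full cap in $\Fq^{n+1}$.
\end{lemma}

\begin{proof}
Write points as $(\lambda:\mu:P)$. The hyperplanes $\mu=0$ and $\lambda=0$ meet $\cK$ in the copies of $X$ and $Y$. Among three collinear points of $\cK$, two would lie in the same one of these hyperplanes, and then so would the third. Hence $\cK$ is a cap. The two hyperplanes are covered because $X$ and $Y$ are full. The other points are covered because $P\in\lambda X+\mu Y$. Finally, $\cK$ misses the hyperplane $\lambda+\mu=0$.
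\end{proof}

\subsection{Conics and paraboloids}

Let $\cO\subseteq\Fq^2$ be a nondegenerate conic with no points at infinity, together with its nucleus if $q$ is even. Every point of $\PG(2,q)\setminus\cO$ lies on at most two tangents of $\cO$. In particular $\cO$ is a full cap.

Fix an anisotropic binary quadratic form $Q(u,a)$ over $\Fq$ in which $u^2$ has coefficient $1$. It takes every value in $\Fq$. Define the \textbf{paraboloid} $\Pi=\{(z,Q(z)):z\in\Fq^2\}$ and the \textbf{parabola} $\Pi_0$ cut out on it by the plane $a=0$. Both are caps. We use the same names for their affine images.

\begin{lemma}\label{lem:quadric}
\begin{enumerate}[(i)]
\item If $\lambda,\mu\neq0$ and $\lambda+\mu=1$, then $\lambda\Pi+\mu\Pi=\Fq^3$.
\item Each point of $\Fq^3\setminus\Pi$ lies on at least $(q-3)/2$ secants of $\Pi$ that meet $\Pi_0$.
\item Let $E$ be a product of paraboloids and at most one parabola. Then $E$ is a cap, and each affine point outside $E$ lies on at least $(q-3)/2$ of its secants.
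\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\lambda Q(z+\mu h)+\mu Q(z-\lambda h)=Q(z)+\lambda\mu Q(h)$.

For (ii), let the point be $(z,Q(z)+\Delta)$ with $\Delta\neq0$. For $h\neq0$, the line joining it to $(z+h,Q(z+h))$ meets $\Pi$ at the parameter values $1$ and $-\Delta/Q(h)$. It is therefore a secant unless $Q(h)=-\Delta$. The points of $\Pi_0$ correspond to the vectors $h$ on an affine line, and at most three of these are excluded.

For (iii), a product of caps is a cap. Choose a factor in which the given point lies outside the cap, taking the parabola if possible. By (ii), the point lies on at least $(q-3)/2$ secants in that factor. Each of them extends to a secant of $E$, by (i) in the paraboloid factors and by a repeated point in a remaining parabola factor.
\end{proof}

\section{Covering codes of optimal order}

A \textbf{cone} is a set of vectors closed under multiplication by $\Fq^*$. If every vector of $\Fq^r$ is a sum of at most $R$ vectors of a cone $C$, then $\ell_q(r,R)\leq|C|/(q-1)$.

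Let $1\leq\gamma<R$ and $m=\lceil q^{\gamma/R}\rceil$. Put $G=\Fq^R\times\Fq^\gamma$ and $G^*=(\Fq^*)^R\times\Fq^\gamma$. For $A\subseteq\Fq^\gamma$ define the cone $\Gamma_i(A)=\{t(e_i,a):t\in\Fq^*,a\in A\}$, where $e_i$ is the $i$-th unit vector. Then $(A_1,\ldots,A_R)$ is a covering system exactly when $\sum_i\Gamma_i(A_i)=G^*$. We begin with an approximate version.

\begin{lemma}\label{lem:approx}
There are sets $A_2,\ldots,A_R\subseteq\Fq^\gamma$ of size at most $m$ and, for each $K\geq1$, a set $A^{(K)}\subseteq\Fq^\gamma$ of size at most $Km$, such that the cone
\[
D_K=G^*\setminus\big(\Gamma_1(A^{(K)})+\Gamma_2(A_2)+\cdots+\Gamma_R(A_R)\big)
\]
has at most $e^{-cK}|G|$ elements, where $c=8^{1-R}$. In particular $D_J=\emptyset$.
\end{lemma}

\begin{proof}
Form each $A_i$ from $m$ independent uniform vectors. Fix nonzero scalars $\lambda_i$, and let $S_1=\{0\}$ and $S_{j+1}=S_j+\lambda_{j+1}A_{j+1}$. Given $S_j$, add the $m$ random translates that form $S_{j+1}$ one at a time. Their union never exceeds $m^{R-1}\leq q^\gamma/4$ points. By Markov's inequality, each translate adds at least $|S_j|/2$ new points with conditional probability at least $1/2$. By Hoeffding's inequality, $|S_{j+1}|\geq m|S_j|/8$ except with probability at most $e^{-m/8}$.

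A union bound gives a choice for which $|S_R|\geq(m/8)^{R-1}\geq cq^\gamma/m$ for all nonzero $\lambda_i$. Now form $A^{(K)}$ from $Km$ independent uniform vectors. A given element of $G^*$ lies in $D_K$ with probability at most $(1-c/m)^{Km}\leq e^{-cK}$.
\end{proof}

\begin{lemma}\label{lem:weak}
For fixed $r\geq R$ we have $\ell_q(r,R)=O(Jq^{(r-R)/R})$.
\end{lemma}

\begin{proof}
If $R$ divides $r$, use $R$ complementary subspaces of equal dimension. Otherwise write $\Fq^r=G\oplus W_1\oplus\cdots\oplus W_R$ with a suitable $\gamma$ and subspaces $W_i$ of equal dimension. The cones $\Gamma_1(A^{(J)})+W_1$ and $\Gamma_i(A_i)+W_i$, $i\geq2$, have size $O(Jq^{r/R})$. Their sum contains all vectors outside $R$ hyperplanes, and these hyperplanes are handled by induction on $r$.
\end{proof}

\begin{theorem}\label{th:codes}
For every $R\geq2$ there is a constant $c_R$ with the following property. If $q$ is any prime power, $r\equiv\gamma\pmod R$ with $0\leq\gamma<R$, and $r\geq(R+1)(R+\gamma)$, then
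\[
\ell_q(r,R)\leq c_R\,q^{(r-R)/R}.
\]
\end{theorem}

\begin{proof}
The case $\gamma=0$ is given by complementary subspaces. Let $\gamma\geq1$ and suppose first that $r=(R+1)(R+\gamma)$, so that we may assume $q$ large. Write $\Fq^r=(G\times G)\oplus W_2\oplus\cdots\oplus W_R$ with $\dim W_i=R+\gamma$. Put $D_0=G^*$ and consider the cones
\[
\Gamma_1(A^{(K)})\times D_{K-1}\quad(1\leq K\leq J),\qquad\quad(\Gamma_i(A_i)\times\{0\})+W_i\quad(2\leq i\leq R),
\]
together with their images under the interchange of the two copies of $G$. Their total size is at most
\[
2mq^{R+\gamma+1}\Big(R+\sum_{K\geq1}Ke^{-c(K-1)}\Big)=O(q^{r/R}).
\]
Take a vector whose components $P_1,P_2$ in $G\times G$ both lie in $G^*$. Let $K$ be least such that one of them, say $P_1$, is not in $D_K$. Then $1\leq K\leq J$ and $P_2\in D_{K-1}$. Hence the vector is the sum of an element of $\Gamma_1(A^{(K)})\times D_{K-1}$ and one element from each of the $R-1$ cones of the second kind. The remaining vectors lie in $2R$ hyperplanes. By Lemma \ref{lem:weak}, these need only $O(Jq^{(r-1-R)/R})=O(q^{(r-R)/R})$ further projective points.

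Let $C$ be the resulting cone, with $0$ included. For codimension $r+Rt$, take the union of the cones $C+W_i'$, where $\Fq^{r+Rt}=\Fq^r\oplus W'_1\oplus\cdots\oplus W'_R$ and $\dim W_i'=t$. It has at most $R|C|q^t$ elements, so the constant does not depend on $t$.
\end{proof}

\section{Covering systems of caps}

For caps, the linear spaces and cones used above must be replaced by curved sets, and the union of all these sets must still be a cap. We will repeatedly use the following observation: if $E$ is a cap and $F_z$ is a cap for each $z\in E$, then $\bigcup_{z\in E}\{z\}\times F_z$ is a cap. Indeed, three collinear points project either to one point or to three distinct collinear points.

Throughout this section $n\geq60$. We write
\[
n=4g+2\eta+\varepsilon,\qquad \eta,\varepsilon\in\{0,1\},\qquad M=\lceil q^{\varepsilon/2}\rceil,
\]
so that $g\geq15$ and $Mq^{\lfloor n/2\rfloor}\leq2q^{n/2}$. Let $I=[g]$ if $\eta=0$, and $I=[g]\cup\{0\}$ if $\eta=1$.

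\subsection{Frames and pieces}

Reserve twelve coordinate positions of $\Fq^n$ and arrange them in six ordered pairs $S_0,S_1,S_2,T_0,T_1,T_2$. The other positions are called \textbf{ordinary}. Fix distinct points $o_1,o_2\in\cO$.

\begin{definition}
A \textbf{frame} consists of two numbers $c,c'\in\{1,2\}$ and a labelling of the $n$ positions by
\[
a_i,b_i\ \ (i\in[g]),\qquad u_i,v_i\ \ (i\in I),\qquad w\ \ (\text{only if }\varepsilon=1),
\]
such that
\begin{align*}
(a_3,a_4)&=T_{c'},&(a_5,a_6)&=T_0,&(a_7,a_8)&=S_{3-c},\\
(b_9,b_{10})&=S_c,&(b_{11},b_{12})&=S_0,&(b_{13},b_{14})&=T_{3-c'}.
\end{align*}
\end{definition}

There are $O(1)$ frames. Since $g-6\geq9$, any nine ordinary positions are among the $a_i$ in some frame, and among the $b_i$ in some other frame, with $c,c'$ prescribed. Coordinates labelled $a_0$ or $b_0$ are read as $0$, and conditions involving $w$ are omitted if $\varepsilon=0$.

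\begin{definition}\label{def:piece}
Fix a frame, a \textbf{tag} $\sigma\in\cO$, \textbf{twists} $\rho_i\in\Fq^*$ and \textbf{shifts} $s_i\in\Fq$ for $i\in I$, a \textbf{slope} $\kappa\in\Fq$, and a \textbf{domain} $D\subseteq\Fq^{g-2}$. There are two kinds of piece: for $x\in\Fq^n$ put $\theta=x_{a_1}$ in the \textbf{scaled} kind and $\theta=1$ in the \textbf{unscaled} kind. Let $\theta_1=1$ and $\theta_i=\theta$ for $i\neq1$. The \textbf{$X$-piece} with these data is the set of $x$ such that $\theta\neq0$ and
\begin{gather*}
(x_{a_i})_{i\in[g]\setminus\{3,4\}}\in D,\qquad x_{S_0}=o_c,\qquad x_{S_c}=\sigma,\qquad x_{b_i}=0\ \ (i\notin\{9,\ldots,12\}),\\
x_{v_i}=\rho_i\,Q(x_{u_i},x_{a_i})/\theta_i+s_i\theta_i\ \ (i\in I),\qquad x_w=\kappa\theta.
\end{gather*}
\end{definition}

The definition of a frame is symmetric under $a\leftrightarrow b$, $S\leftrightarrow T$, $c\leftrightarrow c'$, together with the interchange of indices $1\leftrightarrow2$ and $i\leftrightarrow i+6$ for $3\leq i\leq8$. We define \textbf{$Y$-pieces} by this symmetry. Thus a point $y$ of a $Y$-piece with tag $\sigma'$ has $y_{T_0}=o_{c'}$, $y_{T_{c'}}=\sigma'$, and all other $y_{a_i}$ equal to $0$. Its scale is $\theta'=y_{b_2}$ or $\theta'=1$, with $\theta'_2=1$ and $\theta_i'=\theta'$ for $i\neq2$.

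\begin{lemma}\label{lem:cap}
A piece whose domain has density $\delta$ has at most $\delta q^{\lfloor n/2\rfloor}$ points. A union of $X$-pieces with pairwise distinct tags is a cap, and the same holds for $Y$-pieces.
\end{lemma}

\begin{proof}
A point of an $X$-piece is determined by its $2g+\eta$ coordinates $a_i,u_i$, which gives the size. The projection of the piece to $(a_1,u_1,v_1)$ lies in a paraboloid. Each fibre of this projection lies in a product of paraboloids, at most one parabola, and points. So the piece is a cap. The pieces with a given value of $c$ lie over distinct points of $\cO$ in the coordinates $S_c$, so they form a cap. The two caps obtained in this way lie over $o_1$ and $o_2$ in the coordinates $S_0$.
\end{proof}

Fix $\Lambda\subseteq\Fq$ with $|\Lambda|=M$. A piece is \textbf{basic} if its domain is $\Fq^{g-2}$, its twists are $1$, its shifts are $0$, and its slope lies in $\Lambda$. We fix one basic $X$-piece and one basic $Y$-piece for each frame, kind and slope, all with distinct tags. There are $O(M)$ of them, of total size $O(q^{n/2})$.

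\subsection{Visible sets}

Let $\Omega=\Fq^*\times\Fq^*\times\Fq^n$. We say that $\omega=(\lambda,\mu,P)\in\Omega$ is \textbf{represented} by an $X$-piece and a $Y$-piece if $P=\lambda x+\mu y$ for points $x$ and $y$ of these pieces.

Consider an $X$-piece and a basic $Y$-piece of slope $\kappa'$, with the same frame and kind. The coordinates $x_{b_i}$ and $y_{a_i}$ are constant on the pieces. So in a representation of $\omega$ the quantities
\[
A_i:=\lambda x_{a_i}=P_{a_i}-\mu y_{a_i},\qquad B_i:=\mu y_{b_i}=P_{b_i}-\lambda x_{b_i}
\]
are forced, with $A_0=B_0=0$. So are $\alpha=\lambda\theta$, $\beta=\mu\theta'$, $\alpha_i=\lambda\theta_i$ and $\beta_i=\mu\theta_i'$. In the unscaled kind $\alpha=\alpha_i=\lambda$ and $\beta=\beta_i=\mu$. In the scaled kind
\[
\alpha_1=\lambda,\qquad\alpha=\alpha_i=P_{a_1}\ \ (i\neq1),\qquad\beta_2=\mu,\qquad\beta=\beta_i=P_{b_2}\ \ (i\neq2).
\]
Put $U_i=\lambda x_{u_i}$. Then $\omega$ is represented by the two pieces if and only if $\alpha\beta\neq0$, the vector $(A_i/\lambda)_{i\in[g]\setminus\{3,4\}}$ lies in $D$, the equation
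\begin{equation}\label{eq:w}
\kappa\alpha+\kappa'\beta=P_w
\end{equation}
holds, and for every $i\in I$ there is a solution $U_i\in\Fq$ of
\begin{equation}\label{eq:i}
\rho_i\,\frac{Q(U_i,A_i)}{\alpha_i}+s_i\alpha_i+\frac{Q(P_{u_i}-U_i,B_i)}{\beta_i}=P_{v_i}.
\end{equation}

\begin{definition}
The \textbf{$X$-view} of $\omega$ in a frame is the vector $(A_i/\lambda)_{i\in[g]\setminus\{3,4\}}$. Here $(A_5,A_6)=P_{T_0}-\mu o_{c'}$, and $A_i=P_{a_i}$ for the other indices. A subset of $\Omega$ is \textbf{$X$-visible} in the frame if it is the preimage of some $D\subseteq\Fq^{g-2}$ under the $X$-view. The \textbf{$Y$-view} $(B_i/\mu)_{i\in[g]\setminus\{9,10\}}$ and \textbf{$Y$-visible} sets are defined symmetrically. A set is \textbf{visible} if it is $X$-visible or $Y$-visible in some frame.
\end{definition}

The views depend only on $\omega$ and the frame, and they are uniformly distributed. So an $X$-visible set has the same density as the corresponding $D$. The next lemma is the main step: it covers a visible set up to a small exceptional set, which is again a union of visible sets. Put
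\[
\epsilon_K=(g+1)K^g(8/9)^K.
\]

\begin{lemma}\label{lem:step}
Let $\cB\subseteq\Omega$ be $X$-visible of density $\delta$, let $K\geq1$, and fix a kind. Suppose that $MK^{g+1}$ distinct tags are given. Then there are a set $\cE\subseteq\Omega$ and $X$-pieces of this kind, with distinct tags among those given and with at most $\delta q^{\lfloor n/2\rfloor}$ points each, such that:
\begin{enumerate}[(i)]
\item every $\omega\in\cB\setminus\cE$ is represented by one of these pieces and a basic $Y$-piece;
\item in the unscaled kind, $\cE$ has density at most $\epsilon_K$;
\item in the scaled kind, $\cE$ has density at most $\epsilon_K+2/q$ and is a union of visible sets.
\end{enumerate}
The same holds with $X$ and $Y$ interchanged.
\end{lemma}

\begin{proof}
Work in a frame in which $\cB$ is $X$-visible, and let $D$ be the corresponding domain. Index the pieces by tuples consisting of $k_i\in[K]$ for $i\in I$, subject to $k_9=k_{10}$, and of $k_w\in[KM]$ if $\varepsilon=1$. There are at most $MK^{g+1}$ tuples, and we assign distinct tags to them.

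Now choose independently and uniformly $\rho_{i,k}\in\Fq^*$ and $s_{i,k}\in\Fq$ for $i\in I$ and $k\in[K]$, and $\kappa_k\in\Fq$ for $k\in[KM]$. The piece with a given index has domain $D$, twists $\rho_{i,k_i}$, shifts $s_{i,k_i}$ and slope $\kappa_{k_w}$.

Suppose that $A_i,B_i$ and nonzero $\alpha_i,\beta_i$ are fixed. With probability $(q-2)/(q-1)$, a random twist makes the left side of \eqref{eq:i} a polynomial of degree two in $U_i$, which then takes at least $q/2$ values. The term $s_i\alpha_i$ is uniform. So \eqref{eq:i} is solvable with probability at least $1/3$.

Let $\cE$ be the union of the following subsets of $\Omega$.
\begin{itemize}
\item The set $\cE_*$ where $\alpha\beta=0$. It is empty in the unscaled kind, and has density at most $2/q$ in the scaled kind.

\item The set $\cE_w$ of $\omega\notin\cE_*$ for which no pair $(k_w,\kappa')\in[KM]\times\Lambda$ satisfies \eqref{eq:w}. A given $\omega$ belongs to it with probability at most $(1-M/q)^{KM}\leq e^{-K}$. If $\varepsilon=0$, put $\cE_w=\emptyset$.
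\end{itemize}
For $\omega\notin\cE_*\cup\cE_w$, select the first solution $(k_w,\kappa')$ of \eqref{eq:w} in a fixed order. It depends only on $(\alpha:\beta:P_w)$. It determines the basic $Y$-piece to be used, and hence all the $A_i$. (If $\varepsilon=0$, there is only one such piece.) The $B_i$ with $i\neq9,10$ do not depend on the index of the $X$-piece. The remaining exceptional sets consist of such $\omega$.
\begin{itemize}
\item For $i\in I\setminus\{9,10\}$, the set $\cE_i$ where no value of $k_i$ makes \eqref{eq:i} solvable. Here the probability is at most $(2/3)^K$.

\item The set $\cE_9$ where, for some choice of $(k_i)_{i\neq9,10}$, no value of $k_9$ makes \eqref{eq:i} solvable for both $i=9$ and $i=10$. Here $B_9,B_{10}$ are computed from the tag of the whole tuple. The tags were fixed in advance, so for each choice of the other indices there are $K$ independent trials, each successful with probability at least $1/9$. The probability is therefore at most $K^g(8/9)^K$.
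\end{itemize}

The expected density of $\cE\setminus\cE_*$ is at most $\epsilon_K$, and we fix an outcome satisfying this bound. For $\omega\in\cB\setminus\cE$, we take the selected pair $(k_w,\kappa')$, then a successful $k_i$ for each $i\neq9,10$, and finally a successful $k_9$. This proves (i), (ii) and the density bound in (iii).

It remains to prove visibility in the scaled kind. Equations \eqref{eq:w} and \eqref{eq:i} are homogeneous, so each exceptional set is invariant under multiplying $\omega$ by a nonzero scalar. Each depends on at most nine ordinary coordinates of $P$. These are among $a_1,b_2,w$ and the ordinary positions carrying its own index, or the indices $9$ and $10$ in the case of $\cE_9$. The table lists everything else on which each set depends.
\[
\begin{array}{l|l|l}
\text{set}&\text{further dependence}&\text{visible in a frame with}\\\hline
\cE_1&\lambda&X\text{-view, any }c,c'\\
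\cE_2&\mu&Y\text{-view, any }c,c'\\
\cE_3,\cE_4&\mu,\ P_{T_{c'}}&Y\text{-view, }c'\text{ changed}\\
\cE_5,\cE_6&P_{T_0}-\mu o_{c'}&X\text{-view, }c'\text{ unchanged}\\
\cE_7,\cE_8&P_{S_{3-c}}&X\text{-view, }c\text{ unchanged}\\
\cE_9&\lambda,\ P_{S_c}&X\text{-view, }c\text{ changed}\\
\cE_{11},\cE_{12}&P_{S_0}-\lambda o_c&Y\text{-view, }c\text{ unchanged}\\
\cE_{13},\cE_{14}&P_{T_{3-c'}}&Y\text{-view, }c'\text{ unchanged}\\
\text{all others}&\text{none}&X\text{-view, any }c,c'
\end{array}
\]
In each row, choose a new frame as in the last column, placing the relevant ordinary positions among the $a_i$ for an $X$-view and among the $b_i$ for a $Y$-view. The view then determines all quantities on which the set depends, up to the common factor $\lambda$ or $\mu$ respectively. Hence the set is visible.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{prop:system}
There is a covering system $(X,Y)$ of caps in $\Fq^n$ with $|X|+|Y|=O(q^{n/2})$. The sets $X$ and $Y$ are unions of $O(MJ^{g+2})$ $X$-pieces and $Y$-pieces respectively, with distinct tags.
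\end{proposition}

\begin{proof}
Start with the basic pieces. We construct sets $\cB_0,\ldots,\cB_J$, each a union of visible sets, such that every $\omega\notin\cB_K$ is represented after step $K$. Let $\delta_K$ be the density of $\cB_K$, and put $\cB_0=\Omega$.

A union of sets that are $X$-visible in the same frame is $X$-visible in that frame, and likewise for $Y$. So $\cB_{K-1}$ is a union of $O(1)$ visible sets, with a bound independent of $K$. At step $K$, apply Lemma \ref{lem:step} to each of them, with parameter $K$, in the scaled kind and with new tags. Let $\cB_K$ be the union of the exceptional sets. Then $\delta_K=O(\epsilon_K+1/q)$.

After step $J$, apply the lemma to the $O(1)$ visible sets forming $\cB_J$, with parameter $J$ and in the unscaled kind. The exceptional sets are now empty, because $\epsilon_J<q^{-n-2}<1/|\Omega|$. So every $\omega$ is represented.

The number of pieces is $O(MJ^{g+2})$, which is less than $q/2$, so there are enough tags. Their total size is
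\[
O(q^{n/2})\Big(1+\sum_{K=1}^JK^{g+1}\delta_{K-1}+J^{g+1}\delta_J\Big)=O(q^{n/2}),
\]
since $\sum_KK^{g+1}\epsilon_{K-1}$ converges and $J^{g+2}/q\to0$. By Lemma \ref{lem:cap}, $X$ and $Y$ are caps.
\end{proof}

\section{Complete caps of optimal order}

To apply Lemma \ref{lem:double} we must extend $X$ and $Y$ to full caps while keeping their size $O(q^{n/2})$. An arbitrary extension might be much larger, so we build one fibre by fibre.

\subsection{Random fibres}

\begin{lemma}\label{lem:fibres}
Let $E\subseteq\Fq^k$ be a cap and let $E_0\subseteq E$. Let $\Sigma$ and $F_z$, for $z\in E\setminus E_0$, be complete caps in $\Fq^d$. Suppose that either
\[
m\geq q/5\ \text{ and }\ |\Sigma|\geq q^{d/2},\qquad\text{or}\qquad m\geq\sqrt q/3\ \text{ and }\ |\Sigma|\geq q^{(d+1)/2}.
\]
Then there are affine images $F_z$ of $\Sigma$, for $z\in E_0$, such that the cap $\bigcup_{z\in E}\{z\}\times F_z$ covers every point $(t:p:y)$ of $\PG(k+d,q)$ for which $(t:p)$ either belongs to $E$ or lies on at least $m$ secants of $E$ that meet $E_0$.
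\end{lemma}

\begin{proof}
Points over $E$ are covered by their own fibre. Choose the affine images independently and uniformly. Let $(t:p)\notin E$, and write $(t,p)=\lambda(1,z)+\mu(1,z')$ with $z\in E_0$ and $z'\in E$. The point $(t:p:y)$ is covered if $F_z$ meets $Z=\lambda^{-1}(y-\mu F_{z'})$.

Condition on $F_{z'}$ and put $\xi=|F_z\cap Z|$. Since $|Z|\geq q^{(d-1)/2}$, the mean $\nu$ of $\xi$ is at least $|\Sigma|q^{-(d+1)/2}$. The affine group is $2$-transitive, so $\xi(\xi-1)$ has mean at most $\nu^2$. By the Cauchy--Schwarz inequality, $\xi>0$ with probability at least $\nu/(1+\nu)$. This is at least $q^{-1/2}/2$ in the first case and at least $1/2$ in the second.

Distinct secants through $(t:p)$ share no point of $E$, so the corresponding events are independent. In both cases the point is uncovered with probability at most $e^{-\sqrt q/10}$. A union bound over $\PG(k+d,q)$ completes the proof.
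\end{proof}

For $E=\cO$, every point of $\PG(2,q)\setminus\cO$ lies on at least $(|E_0|-2)/2$ secants that meet $E_0$. Whenever the lemma applies with this value of $m$, the resulting cap is complete. It is full if at least one fibre is full, because that fibre covers the remaining points $(0:0:y)$.

Starting from $\Sigma_2=\cO$ and $\Sigma_3=\Pi$, and taking $E=E_0=\cO$ repeatedly, we obtain complete caps $\Sigma_d\subseteq\Fq^d$ for all $d\geq2$, with
\[
q^{\lceil d/2\rceil}\leq|\Sigma_d|=O(q^{\lceil d/2\rceil}).
\]
The cap $\Sigma_d$ is full when $d$ is even.

\begin{lemma}\label{lem:extend}
Let $d\geq2$.
\begin{enumerate}[(i)]
\item Let complete caps $F_z\subseteq\Fq^d$ be given for at most $q/2$ points $z\in\cO$. Then $\bigcup\{z\}\times F_z$ extends to a complete cap of $\Fq^{d+2}$, full if $d$ is even, by adding $O(q^{\lceil d/2\rceil+1})$ points.
\item Let $F\subseteq\Fq^d$ be a complete cap, $t\geq2$ and $z\in\Fq^t$. Then $\{z\}\times F$ extends to a complete cap of $\Fq^{t+d}$ by adding $O(q^{(t+d)/2+1})$ points.
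\item Let $E\subseteq\Fq^k$ be as in Lemma \ref{lem:quadric}(iii), let $H\subseteq E$, and let $F\subseteq\Fq^6$ be a product of two paraboloids. Then $H\times F$ extends to a complete cap of $\Fq^{k+6}$ by adding $O(q^3|E|)$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{lem:fibres} with $\Sigma=\Sigma_d$ and with $E_0$ the unused points of $\cO$.

For (ii), add the new coordinates two at a time, using (i) after a translation. If $t$ is odd, begin by adding three coordinates: apply Lemma \ref{lem:fibres} with $\Sigma=\Sigma_d$, with $E$ a paraboloid through the prescribed point, and with $E_0$ its other points. This step costs $O(q^{2+\lceil d/2\rceil})$ points.

For (iii), the cap $F$ is complete by Lemma \ref{lem:quadric}(iii). Apply Lemma \ref{lem:fibres} with $E_0=E\setminus H$, $\Sigma=\Sigma_6$ and $F_z=F$ for $z\in H$. Let $p\in\Fq^k\setminus E$. If some secant through $p$ has both its points in $H$, then all affine points over $p$ are covered, by Lemma \ref{lem:quadric}(i). Otherwise $p$ lies on at least $(q-3)/2$ secants that meet $E_0$.
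\end{proof}

\subsection{Completing the pieces}

We return to the notation of Section 4. An $X$-piece lies in the affine subspace $x_{S_0}=o_c$, $x_{S_c}=\sigma$, which we identify with $\Fq^{n-4}$.

\begin{lemma}\label{lem:piece}
Every $X$-piece extends to a complete cap of this $\Fq^{n-4}$ by adding $O(q^{n/2-1})$ points. The same holds for $Y$-pieces.
\end{lemma}

\begin{proof}
The domain does not restrict $x_{a_3}$ and $x_{a_4}$, and the piece has $g-4\geq11$ coordinates $b_i$ that are identically zero.

Consider first an unscaled piece. Apart from constant coordinates, it has the form $H\times F$ of Lemma \ref{lem:extend}(iii). Here $F$ consists of the paraboloids with indices $3$ and $4$, and $|E|=q^{\lfloor n/2\rfloor-4}$. Apply that lemma, and then restore the constant coordinates by Lemma \ref{lem:extend}(ii). Each step adds $O(q^{n/2-1})$ points.

Now consider a scaled piece. Let $\Pi^{(1)}$ be the paraboloid containing its projection to $(a_1,u_1,v_1)$. Fix $z\in\Pi^{(1)}$ with nonzero $a_1$-coordinate. Apart from constant coordinates, the fibre over $z$ has the form $H\times F$, with $H$ possibly empty and $|E|=q^{\lfloor n/2\rfloor-6}$. It lies in a space of dimension $d=3(g-1)+2\eta$.

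Complete this fibre by Lemma \ref{lem:extend}(iii). Then use Lemma \ref{lem:extend}(ii) to restore two constant coordinates, namely $w$ and one zero coordinate if $\varepsilon=1$, and two zero coordinates otherwise. We use the same two positions for all $z$. Summed over $z$, the number of added points is
\[
O\big(q^2(q^{\lfloor n/2\rfloor-3}+q^{d/2+2})\big)=O(q^{n/2-1}),
\]
because $d/2+4=3g/2+\eta+5/2\leq2g+\eta-1$.

Next apply Lemma \ref{lem:fibres} with $E=\Pi^{(1)}$, with $E_0$ its section by the plane $x_{a_1}=0$, and with $\Sigma=\Sigma_{d+2}$. By Lemma \ref{lem:quadric}(ii) the result is a complete cap, and $q|\Sigma_{d+2}|=O(q^{n/2-1})$ points have been added. Finally, restore the remaining zero coordinates by Lemma \ref{lem:extend}(ii).
\end{proof}

\subsection{Existence of small complete caps}

\begin{theorem}\label{th:caps}
Let $N\geq63$ or $N=61$. There is a constant $C_N$ such that, for every prime power $q$,
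\[
\sqrt2\,q^{(N-1)/2}<t_2(N,q)\leq C_N\,q^{(N-1)/2}.
\]
\end{theorem}

\begin{proof}
A cap with $k\geq2$ points covers at most $k+\binom k2(q-1)\leq qk^2/2$ points, which gives the lower bound. For the upper bound we may assume $q$ large. Put $n=N-1$ and take $(X,Y)$ from Proposition \ref{prop:system}. Enlarging $X$ and $Y$ preserves the covering property. By Lemma \ref{lem:double} and symmetry, it is enough to extend $X$ to a full cap of size $O(q^{n/2})$.

Complete every piece of $X$ by Lemma \ref{lem:piece}. This adds $O(MJ^{g+2}q^{n/2-1})=O(q^{n/2})$ points in total. For $c=1,2$, the completed pieces with that value of $c$ lie over fewer than $q/2$ distinct points of $\cO$ in the coordinates $S_c$. By Lemma \ref{lem:extend}(i), they extend to a complete cap $F_{o_c}$ of the subspace $x_{S_0}=o_c$, of size $O(q^{n/2})$. It remains to combine $F_{o_1}$ and $F_{o_2}$ in the coordinates $S_0$.

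If $n$ is even, Lemma \ref{lem:extend}(i) gives a full cap with $O(q^{n/2})$ further points. This proves the theorem for odd $N\geq61$.

If $n$ is odd, then $n-3\geq60$ is even. By the case just proved and Lemma \ref{lem:double}, there is a full cap $F\subseteq\Fq^{n-2}$ of size $O(q^{(n-3)/2})$. Let $E_0$ consist of $\lceil\sqrt q\rceil$ points of $\cO\setminus\{o_1,o_2\}$, and put $F_z=F$ for all $z\in\cO\setminus(E_0\cup\{o_1,o_2\})$. The second case of Lemma \ref{lem:fibres} applies with $\Sigma=\Sigma_{n-2}$ and gives a full cap containing $X$. The number of further points is
\[
O\big(q\cdot q^{(n-3)/2}+\sqrt q\cdot q^{(n-1)/2}\big)=O(q^{n/2}).\qedhere
\]
\end{proof}

Taking the points of the cap as the columns of a parity check matrix, we obtain the following.

\begin{corollary}
For each $r\geq64$ and every prime power $q$, there is a $q$-ary linear code of codimension $r$, minimum distance at least $4$ and covering radius at most $2$, whose covering density is bounded independently of $q$.
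\end{corollary}

Theorem \ref{th:caps} also shows that the conditional bound of \cite{DFMP} holds unconditionally for each $N\geq63$ and all large $q$. We have not tried to optimise the threshold $63$. The method does need room to move from one frame to another, and the constant $C_N$ depends on the number of frames.

\begin{open}
Is $t_2(N,q)=O(q^{(N-1)/2})$ in every dimension $N\geq2$? Can the constant in Theorem \ref{th:caps} be chosen independently of $N$?
\end{open}

\end{document}
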